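\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\E}{\mathcal E}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\tc}{\tilde\chi}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1 Step:}}

\begin{document}

\title[Oldroyd-B model without damping]{Global solutions of the incompressible Oldroyd-B model without damping mechanism: large stress and zero viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
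We prove two global existence theorems for the incompressible Oldroyd-B model with no damping and no diffusion of the stress. The first allows arbitrarily large stress. In every dimension $d\ge2$, a rest state is stable in the critical Besov space, with the global estimate known for small data, if and only if an explicit quadratic form is coercive. The second removes the viscosity. In three dimensions, small localized data give global solutions with a threshold independent of the viscosity, which may be zero. Both results apply to Hookean elastic materials without the div-curl structure.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Oldroyd \cite{Ol}, a viscoelastic fluid carries an elastic stress which is transported and stretched by the flow. For an incompressible fluid in $\R^d$ the equations are
\begin{equation}\label{OB}
\begin{cases}
u_t+u\cdot\nabla u-\mu\Delta u+\nabla p=\mu_1\dv\tau,\\
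\tau_t+u\cdot\nabla\tau+a\tau+Q(\tau,\nabla u)=\mu_2D(u),\\
\dv u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric tensor $\tau$. We write $[\nabla u]_{ij}=\partial_ju_i$ and $[\dv\tau]_i=\partial_j\tau_{ij}$. If $M^s$ and $M^a$ denote the symmetric and skew-symmetric parts of a matrix $M$, then $D(u)=(\nabla u)^s$ and
\[
Q(\tau,M)=\tau M^a-M^a\tau+b(M^s\tau+\tau M^s),\qquad b\in[-1,1].
\]
The constant $\mu\ge0$ is the solvent viscosity, $a\ge0$ is the inverse relaxation time, and $\mu_1,\mu_2>0$. A derivation is given in \cite{CM}.

For $\mu,a>0$, global small solutions were found by Guillop\'e and Saut \cite{GS}, and in critical spaces by Chemin and Masmoudi \cite{CM}. Lions and Masmoudi \cite{LM} constructed weak solutions for $b=0$, and Fang and Zi \cite{FZ} treated a class of large data. For $\mu=0$, global results are known when a diffusion is added to the stress equation \cite{ER,CWZZ}. For models with stress diffusion, Liang, Li and Zhai \cite{LLZh} also allow large divergence free stresses.

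The case $\mu>0$, $a=0$ is due to Zhu \cite{Zhu}, who proved global existence in $\R^3$ when $|\nabla|^{-1}(u_0,\tau_0)$ is small in $H^3$. Chen and Hao \cite{CH} extended this to critical Besov spaces for all $d\ge2$, and Zhai \cite{Zhai} to an $L^p$ framework. Recently Chen, Fei, Liu and Wu \cite{CFLW} characterized the decay of the solutions of \cite{CH}, and emphasized that $(0,\bar\tau)$ is stationary whenever $\dv\bar\tau$ is a gradient. In all these works the whole stress is small, and the threshold depends on $\mu>0$.

Thresholds independent of $\mu$ are known in elasticity; see Sideris and Thomases \cite{ST} for $\mu=0$, and Kessenich \cite{Ke} and \cite{CLLM,JKS} for $\mu\ge0$. There the stress is a function of the gradient of a deformation, and the resulting constraints exclude a stationary part of the stress. System \eqref{OB} has no such constraints.

We now state our results. From here on $a=0$, $u_0$ is divergence free and $\tau_0$ is symmetric. After rescaling $t,u,\tau$ we take $\mu_1=1$ and $\mu_2=2$. Let $\PP$ be the Leray projection and put
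\[
\Lambda=(-\Delta)^{1/2},\qquad \T=\Lambda^{-1}\PP\dv{},\qquad \pi_\tau=\Delta^{-1}\dv\dv\tau,
\]
\[
n=d/2,\qquad B^s=\dot B^s_{2,1}(\R^d),\qquad X=B^n,\qquad Z=B^{n-1}\cap B^n .
\]
We use the linear maps on matrices
\[
\A[\tau,\pi]M=M\tau+\pi M^\top-(1+b)(M^s\tau+\tau M^s),\qquad \A_\tau=\A[\tau,\pi_\tau].
\]
A \emph{rest state} is a symmetric $\bar\tau\in Z$ with $\T\bar\tau=0$. For a rest state we set
\[
W(v)=\int|\nabla v|^2+\A_{\bar\tau}\nabla v:\nabla v\,dx,\qquad
\lambda(\bar\tau)=\inf_{0\ne v\in H^1,\ \dv v=0}\frac{W(v)}{\|\nabla v\|_{L^2}^2}.
\]

\begin{theorem}\label{thm1}
Let $d\ge2$, $\mu>0$, and let $\bar\tau$ be a rest state of any size. The following are equivalent.

\textup{(i)} $\lambda(\bar\tau)>0$.

\textup{(ii)} There is a constant $C$, and for each $\eta>0$ there is $\varepsilon>0$, such that if $\|u_0\|_{B^{n-1}}+\|\tau_0-\bar\tau\|_Z\le\varepsilon$, then \eqref{OB} has a unique global solution with $u\in C([0,\infty);B^{n-1})\cap L^1(0,\infty;B^{n+1})$ and $\tau\in C([0,\infty);Z)$. It satisfies $\sup_t\|\tau-\bar\tau\|_Z\le\eta$ and
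\begin{equation}\label{main1}
\sup_{t\ge0}\big(\|u\|_{B^{n-1}}+\|\T\tau\|_Z\big)+\int_0^\infty\|u\|_{B^{n+1}}\,dt\le C\big(\|u_0\|_{B^{n-1}}+\|\T\tau_0\|_Z\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d=3$. There are $\varepsilon_0,C>0$ such that if
\begin{equation}\label{data}
\varepsilon:=\sum_{j\le17}\|\langle x\rangle^j\nabla^j(u_0,\tau_0)\|_{L^2}\le\varepsilon_0,
\end{equation}
then for every $\mu\in[0,1]$ system \eqref{OB} has a global classical solution $(u^\mu,\tau^\mu)$, unique in $L^\infty_{loc}([0,\infty);H^3)$, with
\[
\|(u^\mu,\tau^\mu)(t)\|_{H^{12}}+\jt\|u^\mu(t)\|_{W^{1,\infty}}\le C\varepsilon .
\]
Moreover $\sup_{t\ge0}\|u^\mu-u^0\|_{W^{1,\infty}}\to0$ as $\mu\to0$.
\end{theorem}

\begin{remark}
Since $\lambda(0)=1$, the case $\bar\tau=0$ of Theorem \ref{thm1} is the theorem of \cite{CH}, which covers the data of \cite{Zhu}. Condition \textup{(i)} also holds whenever $\|(\bar\tau,\pi_{\bar\tau})\|_{L^\infty}$ is small, however large $\|\bar\tau\|_Z$ is. For $\bar\tau=\phi I$ one finds $W(v)=2\int(1-b\phi)|D(v)|^2dx$, so \textup{(i)} means $\sup b\phi<1$, and it can fail. Section 2 gives anisotropic stable states of arbitrary amplitude.
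\end{remark}

\begin{remark}
For $\mu=0$ the system in Theorem \ref{thm2} has no dissipation at all. In return, the data must be smoother and more localized than in \cite{Zhu}. We do not treat large stress and zero viscosity together, nor the $L^p$ data of \cite{Zhai}.
\end{remark}

The key point in both proofs is a symmetry. Zhu's commutator formula for $\PP\dv(u\cdot\nabla\tau)$ produces remainders of size $|\tau||\nabla u|$. Together with $Q$ they add up to $\PP\dv(\A_\tau\nabla u)$, and $\A_\tau$ is symmetric for every $b$. We therefore put these terms into the principal part. Second order formulations of viscoelastic equations are classical in the local theory \cite{RHN}, and (i) is analogous to the energy principle of magnetohydrodynamics \cite{BFKK}.

For Theorem \ref{thm1} the linearized system has large rough coefficients. We obtain its $L^1$ estimate in time by an operator-valued Wiener argument adapted from Beceanu and Goldberg \cite{BG}. For Theorem \ref{thm2} we use the vector field method of \cite{KS,ST,Ke}. The new difficulty is that $\tau$ does not decay. We handle it with an auxiliary displacement in the top order energy, and with a $t^{-3/2}$ estimate for $u$ inside the light cone.

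\section{Application to Hookean elastic materials}

Consider the system
\begin{equation}\label{Hk}
\begin{cases}
u_t+u\cdot\nabla u-\mu\Delta u+\nabla p=\dv(FF^\top),\\
F_t+u\cdot\nabla F=\nabla u\,F,\qquad \dv u=0.
\end{cases}
\end{equation}
The results of \cite{LinLZ,LeiLZ,ST,Ke,JKS} use div-curl constraints on $F_0$. Zhu \cite{Zhu} removed them for fixed $\mu>0$ and small $F_0F_0^\top-I$, by noting that $(u,FF^\top-I)$ solves \eqref{OB} with $b=-1$. The same reduction gives the following.

\begin{corollary}
System \eqref{Hk} has a unique global solution in each of the following cases, with no constraint on the divergence, curl or determinant of $F_0$.

\textup{(a)} $d\ge2$, $\mu>0$, $F_0-I\in Z$ and $\|u_0\|_{B^{n-1}}+\|F_0F_0^\top-\Sigma\|_Z\le\varepsilon(\mu,\Sigma)$. Here $\Sigma$ is any symmetric positive definite field with $\Sigma-I\in Z$ and $\dv\Sigma=0$.

\textup{(b)} $d=3$, $0\le\mu\le1$, and $(u_0,F_0-I)$ is small in the norm \eqref{data}, with a threshold independent of $\mu$.
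\end{corollary}

\begin{proof}
In case (a), $\bar\tau=\Sigma-I$ has $\pi_{\bar\tau}=0$, so $W(v)=\int\operatorname{tr}(\nabla v\,\Sigma\,\nabla v^\top)dx$. This is coercive, because $\Sigma$ is continuous and tends to $I$ at infinity. In case (b), the norm \eqref{data} is an algebra norm, so $F_0F_0^\top-I$ is small. In both cases we obtain a global solution $(u,\tau)$ of \eqref{OB}, and then solve the linear equation for $F$. The tensors $FF^\top-I$ and $\tau$ solve the same linear Cauchy problem, so they agree.
\end{proof}

\begin{remark}
In \textup{(a)} one may take $\Sigma=\operatorname{cof}\nabla^2\psi$, where $\psi$ is smooth, $\nabla^2\psi>0$, and $\nabla\psi=x$ outside a ball. Already for radial $\psi$, the norm $\|\Sigma\|_{L^\infty}$ can be arbitrarily large.
\end{remark}

\section{Energy estimate near a rest state}

\subsection{Preliminary}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and
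\[
D_t=\partial_t+u\cdot\nabla,\qquad N(v,\sigma)=v\cdot\nabla\sigma+Q(\sigma,\nabla v).
\]

\begin{proposition}\label{prop}
Let $\sigma$ be symmetric. Then $\A[\sigma,\pi]$ is symmetric for the product $M:M'$. For every vector field $v$,
\begin{equation}\label{zhu}
\PP\dv(v\cdot\nabla\sigma)=\PP\big(v\cdot\nabla\PP\dv\sigma+\partial_jv\cdot\nabla\sigma_{\cdot j}-(\nabla v)^\top\nabla\pi_\sigma\big).
\end{equation}
If $\dv v=0$, then
\begin{equation}\label{key}
-\PP\dv N(v,\sigma)=\PP\dv(\A_\sigma\nabla v)-\PP(v\cdot\nabla\PP\dv\sigma).
\end{equation}
\end{proposition}

\begin{proof}
The symmetry follows from
\[
\A[\sigma,\pi]M:M'=\operatorname{tr}(M\sigma M'^\top)+\pi\operatorname{tr}(MM')-2(1+b)\operatorname{tr}(M^s\sigma M'^s).
\]
Formula \eqref{zhu} is \cite[Proposition 3.1]{Zhu}. It follows from $\dv\sigma=\PP\dv\sigma+\nabla\pi_\sigma$ and $\PP\nabla(v\cdot\nabla\pi_\sigma)=0$. If $\dv v=0$, the last two terms in \eqref{zhu} are the divergence of $(\sigma-\pi_\sigma I)(\nabla v)^\top$. Since
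\begin{equation}\label{QA}
-Q(\sigma,M)=\A[\sigma,0]M+\sigma M^\top,
\end{equation}
the terms $\sigma(\nabla v)^\top$ cancel, and \eqref{key} follows.
\end{proof}

For the rest of this section we rescale $(t,x)$ so that $\mu=1$, which does not change $\lambda=\lambda(\bar\tau)$. We put $\Ab=\A_{\bar\tau}\in Z$. Constants may depend on $\bar\tau$, but not on time. By \eqref{key}, $u$ and $w=\T\tau$ solve
\begin{equation}\label{uw}
u_t-\Delta u-\Lambda w=-\PP(u\cdot\nabla u),\qquad w_t+\Lambda u=\T(\A_\tau\nabla u-\Lambda w\otimes u).
\end{equation}

Let $v_j=\Delta_jv$ be the homogeneous dyadic blocks and $P_J=\sum_{j<J}\Delta_j$. We recall some facts from \cite[Chapters 2 and 3]{BCD}. One has $X\subset C_0$ and $Z\subset L^d$. Multiplication by an element of $X$ is bounded on $B^{n-1}$ and on $X$. Moreover,
\begin{gather}
\|\theta\|_{L^\infty_TZ}\le e^{C\|\nabla u\|_{L^1_TX}}\big(\|\theta(0)\|_Z+\|D_t\theta\|_{L^1_TZ}\big),\label{transport}\\
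\sum_j2^{jn}\|[\Delta_j\Lambda^{-1}\PP,u\cdot\nabla]f\|\lesssim\|\nabla u\|_X\|f\|_{B^{n-1}}.\label{comm}
\end{gather}
We shall also use that
\begin{equation}\label{kappa}
\kappa_J:=\sup_{\|H\|_X\le1}\Big(\|[P_J,\Ab]H\|_Z+\sum_{j\ge J-2}2^{jn}\|[\Delta_j,\Ab]H\|\Big)\to0\quad\text{as }J\to\infty.
\end{equation}
Indeed $\kappa_J\lesssim\|\Ab\|_Z$, so by density we may assume that $\Ab$ is a Schwartz function with compact spectrum. For large $j$, the operators $[\Delta_j,\Ab]$ and $[P_j,\Ab]$ then involve only frequencies of size $2^j$, and their $L^2$ norms are $O(2^{-j})$.

Our energy is $\E_T(v,z)=\sum_je_j(v,z)$, where
\[
e_j=2^{j(n-1)}\Big(\|v_j\|_{L^\infty_TL^2}+(1+2^j)\|z_j\|_{L^\infty_TL^2}+4^j\|v_j\|_{L^1_TL^2}+\frac{4^j}{1+2^j}\|z_j\|_{L^1_TL^2}\Big).
\]
By interpolation it controls $\|(v,z)\|_{L^2_TX}$. For the system
\begin{equation}\label{free}
v_t-\Delta v-\Lambda z=f,\qquad z_t+\Lambda v=g,
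\end{equation}
Danchin's estimate \cite{Da} (see also \cite{CH}) reads
\begin{equation}\label{lin}
\E_T(v,z)\lesssim\|v(0)\|_{B^{n-1}}+\|z(0)\|_Z+\|f\|_{L^1_TB^{n-1}}+\|g\|_{L^1_TZ}.
\end{equation}

If $f=g=0$ and the data are $(0,\T H)$, then $\nabla v=k(t)H$. The kernel and its Laplace transform are
\[
k(t)=\nabla\frac{e^{t\zeta_+}-e^{t\zeta_-}}{\zeta_+-\zeta_-}\PP\dv{},\qquad
\hat k(\zeta)=\nabla\big(\zeta^2-(1+\zeta)\Delta\big)^{-1}\PP\dv{},
\]
where $\zeta_\pm(\xi)$ are the roots of $\zeta^2+(1+\zeta)|\xi|^2$. For each fixed $\zeta$ with $\operatorname{Re}\zeta\ge0$, $\hat k(\zeta)$ is a Mikhlin multiplier. Hence
\begin{equation}\label{boot}
H\in X,\quad H_0\in X\cap L^2,\quad H=\hat k(\zeta)(\Ab H+H_0)\quad\Longrightarrow\quad H\in L^2 .
\end{equation}
To see this, start from $H\in L^\infty$. Since $\Ab\in L^d\cap L^\infty$, the equation improves $H\in L^q$ to $H\in L^{\tilde q}$ with $1/\tilde q=\min(1/q+1/d,1/2)$.

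We put $K(t)H=k(t)(\Ab H)$, and allow complex valued functions.

\begin{lemma}\label{res}
If $\lambda>0$ and $\operatorname{Re}\zeta\ge0$, then $\|H\|_X\le C_\zeta\|H-\hat K(\zeta)H\|_X$.
\end{lemma}

\begin{proof}
Let $H'=H-\hat K(\zeta)H$. Write $\hat K(\zeta)H=\nabla v$, where $\dv v=0$ and
\begin{equation}\label{ell}
\big(\zeta^2-(1+\zeta)\Delta\big)v=\PP\dv(\Ab H).
\end{equation}
Apply $\Delta_j$, pair with $v_j$ and take the real part. For $4^j\gg|\zeta|^2/\lambda$ we get
\[
\lambda\|\nabla v_j\|\lesssim\|H'_j\|+\|[\Delta_j,\Ab]H\|.
\]
By \eqref{kappa}, for a large $J$,
\[
\|H\|_X\lesssim\|H'\|_X+\|P_J\hat K(\zeta)H\|_X .
\]
The operator $P_J\hat K(\zeta)$ is compact on $X$. For Schwartz $\Ab$ this follows from the Arzel\`a--Ascoli theorem applied to the Fourier transform of $\Ab H$, and the general case follows by density. So it suffices to show that $H'=0$ implies $H=0$.

If $H'=0$, then $H=\nabla v\in L^2$ by \eqref{boot}, and $v\in L^2$ by \eqref{ell} when $\zeta\ne0$. Testing \eqref{ell} with $v$ gives
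\[
\zeta^2\|v\|^2+\zeta\|\nabla v\|^2+W(v)=0,
\]
where only the last term is present if $\zeta=0$. A quadratic polynomial with positive coefficients has no root with $\operatorname{Re}\zeta\ge0$. Hence $\nabla v=0$.
\end{proof}

\subsection{\textit{A priori} estimate}
We first treat the system linearized at $\bar\tau$,
\begin{equation}\label{frozen}
v_t-\Delta v-\Lambda z=f,\qquad z_t+\Lambda v-\T(\Ab\nabla v)=g.
\end{equation}

\begin{lemma}\label{frozenlem}
If $\lambda>0$, then \eqref{lin} holds for all solutions of \eqref{frozen} with $\E_T(v,z)<\infty$.
\end{lemma}

\begin{proof}
By Duhamel's formula, $\nabla v-K*\nabla v=\nabla v^0$, where $v^0$ solves \eqref{free} with the same data and sources. It suffices to prove that, uniformly in $T$,
\begin{equation}\label{wiener}
\|H\|_{L^1_TX}\lesssim\|H-K*H\|_{L^1_TX}.
\end{equation}
Indeed, this bounds $\T(\Ab\nabla v)$ in $L^1_TZ$, and we then apply \eqref{lin} with this term as a source.

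\step{First}
Extend $K$ by zero to $t<0$, and let
\[
\|K\|_{\mathcal W}=\sup_{\|H\|_X\le1}\int\|K(t)H\|_X\,dt.
\]
This norm dominates the norm of $K*$ on $L^1(\R;X)$ and that of $\hat K(\zeta)$ on $X$. By \eqref{lin}, $\|K\|_{\mathcal W}\lesssim\|\Ab\|_Z$.

The symbol of $k(t)$ is $O(|\xi|e^{-t|\xi|^2/2})$ for $|\xi|\le1$ and $O(e^{-ct})$ for $|\xi|\ge1$. It is continuous in $t>0$, uniformly in $\xi$. By Bernstein's inequality,
\[
\|k(t)H\|_X\lesssim\jt^{-(d+1)/2}\|H\|_{L^1\cap X}.
\]
So $K$ is Bochner integrable in operator norm when $\Ab$ is a Schwartz function. In general, $K$ is a $\mathcal W$-limit of such kernels.

For $\gamma\ge0$ let $K_\gamma=e^{-\gamma t}K$. Choose $\phi(t)$ with $\hat\phi\in C_c^\infty(\R)$ equal to $1$ near $0$, and let $\phi_{R,\nu}(t)=e^{i\nu t}R\phi(Rt)$. Then $K_\gamma$ is $\mathcal W$-continuous in $\gamma$ and tends to $0$ as $\gamma\to\infty$. Also, for every $\nu\in\R$,
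\[
\lim_{R\to\infty}\|K_\gamma-\phi_{R,0}*K_\gamma\|_{\mathcal W}=0,\qquad
\lim_{R\to0}\|\phi_{R,\nu}*K_\gamma-\phi_{R,\nu}\hat K(\gamma+i\nu)\|_{\mathcal W}=0 .
\]
For Bochner integrable kernels these facts follow from dominated convergence and the continuity of translations in $L^1$. They pass to $\mathcal W$-limits.

\step{Second}
We claim that
\[
\|H\|_{L^1(\R;X)}\le C_\gamma\|H-K_\gamma*H\|_{L^1(\R;X)}.
\]
By the first limit, this holds if the spectrum of $H$ in time avoids a large compact interval. By the second limit and Lemma \ref{res}, it holds if the spectrum lies in a small neighbourhood of a given $\nu$. Finitely many such neighbourhoods cover the interval. A smooth partition of unity in frequency, which commutes with $K_\gamma*$, proves the claim.

On $L^1(0,\infty;X)$ the operator $I-K_\gamma*$ is thus bounded below for all $\gamma\ge0$, and it is invertible for large $\gamma$. By the method of continuity, $I-K*$ is invertible. By translation invariance it maps $L^1(T,\infty;X)$ onto itself. So it is invertible on the quotient $L^1(0,T;X)$ with the same bound, which is \eqref{wiener}.
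\end{proof}

Now let $(u,\tau)$ solve \eqref{OB} on $[0,T]$, and set
\[
\E=\E_T(u,w),\qquad\Theta=\|\tau-\bar\tau\|_{L^\infty_TZ},\qquad\delta_0=\|u_0\|_{B^{n-1}}+\|\T\tau_0\|_Z.
\]

\begin{lemma}\label{nonlin}
Let $\lambda>0$ and $\E,\Theta\le1$. For every symmetric Schwartz tensor $\Phi$,
\[
\E\le C_1(\delta_0+\Theta\E+\E^2),\qquad
\Theta\le C_1\big(\|\tau_0-\bar\tau\|_Z+\|\bar\tau-\Phi\|_Z\big)+C_\Phi\E,
\]
where $C_1$ does not depend on $\Phi$.
\end{lemma}

\begin{proof}
By the product law, $u\cdot\nabla u$ and $\Lambda w\otimes u$ are $O(\E^2)$ in $L^1_TB^{n-1}$, and $\A_{\tau-\bar\tau}\nabla u$ is $O(\Theta\E)$ in $L^1_TZ$.

\step{First}
Let $J\ge2$; the implicit constants do not depend on $J$. By \eqref{uw}, the pair $P_J(u,w)$ solves \eqref{frozen} with
\[
f=-P_J\PP(u\cdot\nabla u),\qquad g=\T[P_J,\Ab]\nabla u+\T P_J(\A_{\tau-\bar\tau}\nabla u-\Lambda w\otimes u).
\]
Lemma \ref{frozenlem} gives
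\begin{equation}\label{low}
\sum_{j<J-2}e_j(u,w)\lesssim\delta_0+(\kappa_J+\Theta)\E+2^J\E^2 .
\end{equation}

For high frequencies we use the effective velocity $y=u-\Lambda^{-1}w$, as in Haspot \cite{Ha}. It solves $y_t-\Delta y=-\PP(u\cdot\nabla u)-\Lambda^{-1}w_t$. We insert $w_t$ from \eqref{uw} and use the heat estimate to get
\begin{equation}\label{y}
\sum_{j\ge J-2}e_j(y,0)\lesssim\delta_0+4^{-J}\E+\E^2 .
\end{equation}
Next, $D_tw_j+\Lambda u_j-\T(\Ab\nabla u_j)=g_j$, where
\[
g_j=\T[\Delta_j,\Ab]\nabla u+\T\Delta_j(\A_{\tau-\bar\tau}\nabla u)-[\Delta_j\Lambda^{-1}\PP,u\cdot\nabla]\Lambda w .
\]
Substitute $u_j=\Lambda^{-1}w_j+y_j$ and pair with $w_j$. Since $W(\Lambda^{-1}w_j)\ge\lambda\|w_j\|^2$,
\[
\frac d{dt}\|w_j\|+\lambda\|w_j\|\le C2^j\|y_j\|+\|g_j\|.
\]
With \eqref{comm}, \eqref{kappa} and \eqref{y}, this yields
\[
\sum_{j\ge J-2}e_j(u,w)\lesssim\delta_0+(\kappa_J+4^{-J}+\Theta)\E+\E^2 .
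\]
Adding \eqref{low} and fixing $J$ large proves the first inequality.

\step{Second}
Neither $D(u)$ nor $u\cdot\nabla\bar\tau$ is controlled in $L^1_TZ$, so we correct $\tau$ before applying \eqref{transport}. Let $Y=-P_0\Lambda^{-1}w$. By \eqref{uw},
\[
Y_t=P_0u-\mathcal R,\qquad\mathcal R=P_0\Lambda^{-1}\T(\A_\tau\nabla u-\Lambda w\otimes u),
\]
and $\|Y\|_{L^\infty_TX}+\|\mathcal R\|_{L^1_TX}\lesssim\E$. Hence $h(t)=\int_0^tP_0u(s,0)\,ds$ satisfies $|h|\lesssim\E$. The tensor $\theta=\tau-2D(Y)-\Phi(x-h)$ solves
\[
D_t\theta=2D(u-P_0u+\mathcal R)-Q(\tau,\nabla u)-2u\cdot\nabla D(Y)-(u-h')\cdot\nabla\Phi(x-h).
\]
The first two terms are $O(\E)$ in $L^1_TZ$. The third is bounded by $C\|u\|_{L^2_TX}\|w\|_{L^2_TX}\lesssim\E^2$. In the last term we split
\[
u-h'=(u-P_0u)+\big(P_0u(t,x)-P_0u(t,0)\big).
\]
The first part is $O(\|\nabla u\|_X)$ in $X$. The second part times $\nabla\Phi(x-h)$ is a Schwartz function with seminorms $O_\Phi(\|\nabla u\|_{L^\infty})$. Therefore $\|D_t\theta\|_{L^1_TZ}\le C_\Phi\E$. Since also $\|\theta-(\tau-\Phi)\|_Z\le C_\Phi\E$, the second inequality follows from \eqref{transport}.
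\end{proof}

\section{Energy estimate uniform in the viscosity}

\subsection{Preliminary}
In this section $d=3$ and $0<\mu\le1$, and no constant depends on $\mu$. Write $r=|x|$ and $\omega=x/r$. Let $O_i$ be the Lie derivative along the rotation about the $i$th axis, and let $S=t\partial_t+x\cdot\nabla$. For $U=(u,\tau)$ we set
\[
U^\alpha=\nabla^{\alpha_1}O^{\alpha_2}S^{\alpha_3}U,\qquad w^\alpha=\T\tau^\alpha,\qquad E_l=\sum_{|\alpha|\le l}\|U^\alpha\|,\qquad E=E_{17}.
\]
These fields span a Lie algebra and commute with $\PP$ and $\T$. We consider a solution on $[0,T]$ with $U^\alpha\in C^1([0,T];H^\infty)$ for $|\alpha|\le17$, and we assume
\begin{equation}\label{ba}
E_{12}\le\delta\quad\text{on }[0,T],
\end{equation}
where $\delta$ is a small absolute constant. From $(S+1)\partial=\partial S$ and $(S+1)\Delta=\Delta(S-1)$ we get $\dv u^\alpha=0$ and
\begin{equation}\label{comsys}
\begin{gathered}
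u^\alpha_t-\mu\Delta u^\alpha-\Lambda w^\alpha=\mu\Delta\tilde u^\alpha-\PP N_1^\alpha,\\
\tau^\alpha_t-2D(u^\alpha)=-N_2^\alpha,\qquad w^\alpha_t+\Lambda u^\alpha=-\T N_2^\alpha.
\end{gathered}
\end{equation}
Here $\tilde u^\alpha$ is a linear combination of the $u^\beta$ with $|\beta|<|\alpha|$, and
\[
N_1^\alpha=\sum_{\beta+\gamma=\alpha}\binom\alpha\beta u^\beta\cdot\nabla u^\gamma,\qquad
N_2^\alpha=\sum_{\beta+\gamma=\alpha}\binom\alpha\beta N(u^\beta,\tau^\gamma).
\]
Integration along rays and the Sobolev inequality on the sphere give, as in \cite{KS},
\begin{equation}\label{sob}
\langle r\rangle|U^\alpha|\lesssim E_{|\alpha|+3},\qquad
|x|^{3/2}|g(x)|\lesssim\sum_{|\beta|\le2}\|(O^\beta g,\,r\partial_rO^\beta g)\|_{L^2(r\ge|x|)}.
\end{equation}
If a Fourier multiplier $P$ has a Lipschitz symbol and $\phi$ is a Schwartz function, then Young's inequality on the Fourier side gives
\begin{equation}\label{lip}
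\|[P,\phi(x/R)]\|_{L^2\to L^2}\lesssim R^{-1}.
\end{equation}
This applies to $\Lambda$, $\nabla\PP$, $\nabla\T$ and, uniformly in $\mu$, to $m\nabla$, where
\[
m=(1-\mu^2\Delta)^{-1/2}.
\]

The cross term in the next proof is treated as in \cite{Ke}. The multiplier $m$ avoids the loss of a derivative which occurs there.

\begin{proposition}\label{cone}
There is $c_0\in(0,1)$ with the following property. Let $v,z$ be smooth and supported in $|x|\le c_0t$, and put
\[
R_1=t(\Lambda z+\mu\Delta v)+x\cdot\nabla v,\qquad R_2=-t\Lambda v+x\cdot\nabla z.
\]
Then $t\|\nabla v\|+t\|m\nabla z\|\lesssim\|mR_1\|+\|R_2\|+\|z\|$.
\end{proposition}

\begin{proof}
Let $P=m\Lambda$, $A_1=t\|Pz\|$ and $A_2=t\mu\|P\Lambda v\|$. Then
\[
A_1^2+A_2^2=\|m(R_1-x\cdot\nabla v)\|^2+2t\mu\langle Pz,P(x\cdot\nabla z-R_2)\rangle .
\]
The symbol of $P$ satisfies $|\xi\cdot\nabla P|\le P\le1/\mu$. Hence $|\langle Pz,P(x\cdot\nabla z)\rangle|\le\frac52\|Pz\|^2$, and the cross term is at most $A_1(5\|z\|+2\|R_2\|)$. Thus
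\[
A_1+A_2\lesssim\|mR_1\|+\|R_2\|+\|z\|+c_0t\|\nabla v\|.
\]
In $x\cdot\nabla z=\partial_i(x_iz)-3z$ we may replace $x_i$ by $x_i\phi(x/(c_0t))$, where $\phi\in C_c^\infty$ equals $1$ on the unit ball. Then \eqref{lip} gives $\|m(x\cdot\nabla z)\|\lesssim A_1+\|z\|$. Therefore
\[
t\|\nabla v\|\le t\|Pv\|+A_2\lesssim A_1+A_2+\|R_2\|+\|z\|,
\]
and we conclude by taking $c_0$ small.
\end{proof}

Fix a cutoff $\chi_0$ supported in $|x|\le c_0/2$ and equal to $1$ on $|x|\le c_0/4$. Let $\chi=\chi_0(x/\jt)$ and $\tc=\chi_0(4x/\jt)$. Suppose that
\[
v_t-\mu\Delta v-\Lambda z=\mu\Delta\tilde v+f,\qquad z_t+\Lambda v=g.
\]
For $t\ge1$ and $\psi\in\{\chi,\tc\}$ we apply Proposition \ref{cone} to $(\psi v,\psi z)$, for which
\begin{align*}
R_1&=\psi(Sv-tf-t\mu\Delta\tilde v)+t[\Lambda,\psi]z+t\mu[\Delta,\psi]v+(x\cdot\nabla\psi)v,\\
R_2&=\psi(Sz-tg)-t[\Lambda,\psi]v+(x\cdot\nabla\psi)z .
\end{align*}
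Since $[\Delta,\psi]v=2\partial_i(v\,\partial_i\psi)-v\Delta\psi$ and $\mu m\nabla$ is bounded on $L^2$, we obtain
\begin{equation}\label{loc}
\begin{split}
t\|\nabla(\psi v)\|+t\|m\nabla(\psi z)\|\lesssim{}&\|\psi S(v,z)\|+t\|\psi(f,g)\|+t\|\nabla(\psi\tilde v)\|\\
&+\|(v,\tilde v,z)\|_{L^2(\operatorname{supp}\psi)}+t\|[\Lambda,\psi](v,z)\|.
\end{split}
\end{equation}

\subsection{\textit{A priori} estimate}
We begin with the decay of the velocity. Let
\[
B^{\beta\gamma}=\jt\big\||u^\beta||\nabla U^\gamma|+|\nabla u^\beta||U^\gamma|\big\|.
\]

\begin{lemma}\label{decay}
Under \eqref{ba} we have
\begin{align}
\jt\|\nabla(\chi u^\alpha)\|&\lesssim E_{|\alpha|+1},&&|\alpha|\le16,\label{d1}\\
\jt\big(\|\nabla(\chi w^\alpha)\|+\|\PP\dv(\chi\tau^\alpha)\|\big)&\lesssim E_{|\alpha|+2},&&|\alpha|\le15,\label{d2}\\
\jt\|u^\alpha\|_{W^{1,\infty}}&\lesssim E_{|\alpha|+4},&&|\alpha|\le13,\label{d3}\\
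B^{\beta\gamma}&\lesssim\delta E,&&|\beta|,|\gamma|\le16,\ |\beta|+|\gamma|\le17,\label{d4}\\
\jt^{3/2}\|\tc u^\alpha\|_{L^\infty}&\lesssim E(1+E)^7,&&|\alpha|\le13.\label{d5}
\end{align}
\end{lemma}

\begin{proof}
For $t\le1$ these follow from Sobolev embedding, so let $t\ge1$.

\step{First}
Put $I_l=t\sum_{|\alpha|\le l}(\|\nabla(\chi u^\alpha)\|+\|m\nabla(\chi w^\alpha)\|)$. We split $u^\beta=\chi u^\beta+(1-\chi)u^\beta$. For the first part we use $\|g\|_{L^6}\lesssim\|\nabla g\|$ and $\|g\|_{L^\infty}^2\lesssim\|\nabla g\|\|\nabla^2g\|$. On the support of the second part $r\gtrsim t$, and we use \eqref{sob}. This gives
\begin{gather}
t\|u^\beta\|_{W^{1,\infty}}\lesssim I_{|\beta|+2}+E_{|\beta|+4},\qquad B^{\beta\gamma}\lesssim(I_{|\beta|+2}+E_{|\beta|+4})E_{|\gamma|+1},\label{Ba}\\
B^{\beta\gamma}\lesssim(I_{|\beta|}+E_{|\beta|+1})E_{|\gamma|+4}.\label{Bb}
\end{gather}
We prove $I_l\lesssim E_{l+1}$ by induction on $l\le16$, with $I_{-1}=0$. By \eqref{comsys}, \eqref{lip} and \eqref{loc},
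\[
I_l\lesssim E_{l+1}+I_{l-1}+\sum_{|\beta|+|\gamma|\le l}B^{\beta\gamma}.
\]
If $|\gamma|\le8$, then \eqref{Bb} gives $B^{\beta\gamma}\lesssim\delta(I_l+E_{l+1})$. If $|\gamma|\ge9$, then $|\beta|\le8$ and $|\beta|+2<l$, so \eqref{Ba} and the induction hypothesis give $B^{\beta\gamma}\lesssim\delta E_{l+1}$. We absorb $\delta I_l$, and the induction closes.

This proves \eqref{d1} and \eqref{d3}. The same two cases give \eqref{d4}. Finally, \eqref{d2} follows from $\|g\|\le\|mg\|+\|m\nabla g\|$ and
\[
\PP\dv(\chi\tau^\alpha)=\Lambda(\chi w^\alpha)+[\PP\dv{},\chi]\tau^\alpha-[\Lambda,\chi]w^\alpha .
\]

\step{Second}
Put $J_l=t^2\sum_{|\alpha|\le l}\|\nabla^2(\tc u^\alpha)\|$ for $l\le13$, and $J_{-1}=0$. By \eqref{d1}, $\nabla^2(\tc u^\alpha)-\nabla(\tc\nabla u^\alpha)$ is $O(t^{-2}E)$ in $L^2$. We apply \eqref{loc} with $\psi=\tc$ to $(v,z)=\partial_i(u^\alpha,w^\alpha)$, where $|\alpha|\le l$.

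Since $\chi=1$ on $\operatorname{supp}\tc$, the first and fourth terms on the right of \eqref{loc} are $O(t^{-1}E)$ by \eqref{d1} and \eqref{d2}. So is the fifth. Indeed,
\[
[\Lambda,\tc]\partial_ig=[\Lambda,\tc]\partial_i(\chi g)-\tc\Lambda\partial_i((1-\chi)g),
\]
and the last term is $O(t^{-2}\|g\|)$ in $L^2$, because the kernel of $\Lambda\partial_i$ is $O(|x-y|^{-5})$ and the supports are at distance $\gtrsim t$. The third term in \eqref{loc} is $O(t^{-1}(J_{l-1}+E))$. By \eqref{lip}, the second is bounded by a constant times
\[
\|(N_1^\alpha,N_2^\alpha)\|+t\|\nabla(\tc N_1^\alpha)\|+t\|\PP\dv(\tc N_2^\alpha)\|.
\]
The first two summands are $O(t^{-1}E(1+E))$ by \eqref{d1}, \eqref{d3} and \eqref{d4}. For the last one we write
\[
\tc N(u^\beta,\tau^\gamma)=N(\tc u^\beta,\chi\tau^\gamma)-Q(\tau^\gamma,u^\beta\otimes\nabla\tc).
\]
The $Q$ term is $O(t^{-2}E^2)$ in $H^1$, by \eqref{d3}. By \eqref{zhu},
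\[
\|\PP\dv N(\tc u^\beta,\chi\tau^\gamma)\|\lesssim\|u^\beta\|_{L^\infty}\|\nabla\PP\dv(\chi\tau^\gamma)\|+\|\nabla^2(\tc u^\beta)\|\,\|\tau^\gamma\|_{H^2}.
\]
The first product is $O(t^{-2}E^2)$ by \eqref{d2} and \eqref{d3}. The second is $O(t^{-2}\delta J_l)$ if $\gamma=0$, and $O(t^{-2}EJ_{l-1})$ otherwise.

Altogether $J_l\lesssim(1+E)(E+J_{l-1})$, so $J_{13}\lesssim E(1+E)^{14}$. Interpolating with $\|\nabla(\tc u^\alpha)\|\lesssim t^{-1}E$ gives \eqref{d5}.
\end{proof}

At top order, $Q(\tau,\nabla u^\alpha)$ loses a derivative and $u^\alpha\cdot\nabla(\chi\tau)$ has no decaying factor. We include both terms in the operator
\[
\mathcal Lv=2D(v)-Q(\tau,\nabla v)-v\cdot\nabla(\chi\tau).
\]

\begin{lemma}\label{energy}
Assume \eqref{ba}. Let $(v,\sigma)\in L^\infty_TH^3$, with $\sigma$ symmetric, solve
\begin{equation}\label{linsys}
D_tv-\mu\Delta v+\nabla p=\dv\sigma+f,\qquad D_t\sigma=\mathcal Lv+g,\qquad\dv v=0,
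\end{equation}
where $f,g\in L^\infty_TL^2$. Then there is a function $\mathcal H(t)\gtrsim\|(v,\sigma)\|^2$ with $\mathcal H(0)\le\|(v,\sigma)(0)\|^2$ and
\[
\mathcal H'+\mu\|\nabla v\|^2\le C\delta\jt^{-1}\mathcal H+\langle f,v\rangle+C\|g\|\mathcal H^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B=\mathrm{Id}+\A[\tau,\pi_{\chi\tau}]$. It is symmetric, and $\|\mathcal B-\mathrm{Id}\|_{L^\infty}\lesssim\delta$. By \eqref{d1}, \eqref{d3} and the equation for $\tau$, both $\|D_t\tau\|_{L^\infty}$ and $\|\partial_t(\chi\tau)\|_{H^2}$ are $O(\delta\jt^{-1})$. Together with \eqref{sob}, \eqref{d2} and \eqref{d3}, this gives
\begin{equation}\label{coef}
\begin{split}
\|\nabla u\|_{L^\infty}&+\|D_t(\tau,\mathcal B)\|_{L^\infty}+\|D_t\nabla(\chi\tau)\|_{L^3}\\
&+\|\nabla\PP\dv(\chi\tau)\|_{L^3}+\|\nabla((1-\chi)\tau)\|_{L^\infty}\lesssim\delta\jt^{-1}.
\end{split}
\end{equation}

Define a divergence free displacement $Y$ by the linear equation
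\[
Y_t+\PP(u\cdot\nabla Y)=v,\qquad Y(0)=0.
\]
Then $D_tY-v=\nabla\Delta^{-1}(\partial_iu_j\partial_jY_i)$, so
\begin{equation}\label{Y}
\|D_t\nabla Y-\nabla v\|+\|D_tY-v\|_{L^6}\lesssim\delta\jt^{-1}\|\nabla Y\|.
\end{equation}
Let $\rho=\sigma-\mathcal LY$. By \eqref{coef} and \eqref{Y},
\begin{equation}\label{rho}
\|D_t\rho\|\le\|g\|+C\delta\jt^{-1}\|\nabla Y\|.
\end{equation}
Since $\mathcal LY=2D(Y)-N(Y,\chi\tau)-Q((1-\chi)\tau,\nabla Y)$, formulas \eqref{key} and \eqref{QA} give
\[
\PP\dv\mathcal LY=\PP\dv(\mathcal B\nabla Y)+\PP\big(\partial_jY\cdot\nabla((1-\chi)\tau_{\cdot j})-Y\cdot\nabla\PP\dv(\chi\tau)\big).
\]
By \eqref{coef}, the last term is $O(\delta\jt^{-1}\|\nabla Y\|)$ in $L^2$. Hence
\[
\frac12\frac d{dt}\|v\|^2+\mu\|\nabla v\|^2\le-\langle\mathcal B\nabla Y+\rho,\nabla v\rangle+\langle f,v\rangle+C\delta\jt^{-1}\|\nabla Y\|\|v\|.
\]
We take
\[
\mathcal H=\tfrac12\|v\|^2+\tfrac12\langle\mathcal B\nabla Y,\nabla Y\rangle+\langle\rho,\nabla Y\rangle+\|\rho\|^2\approx\|(v,\nabla Y,\rho)\|^2.
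\]
By the symmetry of $\mathcal B$, the time derivative of the two middle terms contains $\langle\mathcal B\nabla Y+\rho,D_t\nabla Y\rangle$. This cancels the term with $\nabla v$ up to the error \eqref{Y}. The other terms are bounded by \eqref{coef} and \eqref{rho}.
\end{proof}

\begin{lemma}\label{two}
Under \eqref{ba} we have
\[
E(t)\lesssim E(0)\jt^{C\delta},\qquad E_{12}(t)^2\lesssim E(0)^2+\int_0^t\langle s\rangle^{-3/2}E^3(1+E)^7ds .
\]
\end{lemma}

\begin{proof}
We treat the two energies in turn.

\step{First}
For $|\alpha|\le17$, $U^\alpha$ solves \eqref{linsys}. If $\alpha=0$, then $f=0$ and $g=u\cdot\nabla(\chi\tau)$. If $\alpha\ne0$, then $f-\mu\Delta\tilde u^\alpha$ and $g$ consist of
\[
u^\alpha\cdot\nabla u,\qquad Q(\tau^\alpha,\nabla u),\qquad u^\alpha\cdot\nabla((1-\chi)\tau),
\]
and of the terms of $N_1^\alpha$ and $N_2^\alpha$ with $\beta,\gamma\ne0$. By \eqref{d3}, \eqref{d4} and \eqref{coef}, all of these are $O(\delta\jt^{-1}E)$ in $L^2$. Lemma \ref{energy} gives
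\[
\mathcal H_\alpha'+\frac\mu2\|\nabla u^\alpha\|^2\le C\mu\sum_{|\beta|<|\alpha|}\|\nabla u^\beta\|^2+C\delta\jt^{-1}(\mathcal H_\alpha+E^2).
\]
We multiply by $c^{|\alpha|}$, with $c>0$ small, and sum over $\alpha$. The viscous terms on the right are absorbed, and Gronwall's inequality gives the first estimate.

\step{Second}
For $|\alpha|\le12$ we differentiate $\frac12\|u^\alpha\|^2+\frac14\|\tau^\alpha\|^2$ using \eqref{comsys}. The linear coupling terms cancel, and the viscous terms are absorbed as above. It remains to show that
\begin{equation}\label{cubic}
\int|N_1^\alpha\cdot u^\alpha|+|N_2^\alpha:\tau^\alpha|\,dx\lesssim\jt^{-3/2}E^3(1+E)^7.
\end{equation}
This is clear for $t\le1$. On the set where $\tc=1$ it follows from \eqref{d5}. So we consider $t\ge1$ and $r\ge c_0t/16$. There we use the null structure of shear waves (compare \cite{ST}), expressed as a parity.

Let $\Pi=I-2\omega\otimes\omega$, and call $M_\pm=\frac12(M\pm\Pi M\Pi)$ the even and odd parts of $M$. The maps $M\mapsto M_+$ and $v\mapsto\omega\cdot v$ commute with $\partial_r$ and $O_i$. We have
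\[
\nabla v=\partial_rv\otimes\omega+O\big(r^{-1}(|v|+|Ov|)\big),\qquad(\partial_rv\otimes\omega)_+=(\omega\cdot\partial_rv)\,\omega\otimes\omega .
\]
Since $\dv u^\beta=0$, it follows that
\[
r|\partial_r(\omega\cdot u^\beta)|+r|(\nabla u^\beta)_+|\lesssim|u^\beta|+|Ou^\beta|.
\]
The stress equation in \eqref{comsys} reads $r\partial_r\tau^\beta=S\tau^\beta-2tD(u^\beta)+tN_2^\beta$. Taking even parts and using \eqref{d4}, we get
\[
\|r\partial_r\tau_+^\beta\|_{L^2(r\ge c_0t/16)}\lesssim E,\qquad|\beta|\le14.
\]
By \eqref{sob}, therefore,
\begin{equation}\label{good}
|\omega\cdot u^\beta|+|(\nabla u^\beta)_+|+|\tau^\beta_+|\lesssim t^{-3/2}E,\qquad|\beta|\le12 .
\end{equation}

The transport terms satisfy
\[
|u^\beta\cdot\nabla U^\gamma|\lesssim|\omega\cdot u^\beta||\nabla U^\gamma|+r^{-1}|u^\beta|(|U^\gamma|+|OU^\gamma|),
\]
so they contribute $O(t^{-3/2}E^3)$ to \eqref{cubic}. The trilinear form $Q(\sigma,M):\sigma'$ is unchanged when all three matrices are conjugated by $\Pi$. Hence it vanishes when all three are odd. Each remaining term of $Q(\tau^\gamma,\nabla u^\beta):\tau^\alpha$ has an even factor, and contributes $O(t^{-3/2}E^3)$ by \eqref{good}. This proves \eqref{cubic}.
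\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
As in Section 3, we take $\mu=1$.

\step{First}
Assume (i). We use the local theory of \cite{CM}; see also \cite{CH}. Data in $B^{n-1}\times X$ of any size give a unique local solution with $u\in C_TB^{n-1}\cap L^1_TB^{n+1}$ and $\tau\in C_TX$. If $\tau_0\in Z$, the heat and transport estimates show that $\tau\in C_TZ$, and that $\E$ and $\Theta$ are finite and continuous in $T$. If they stay bounded up to a finite time, then $(u,\tau)$ has a limit in $B^{n-1}\times Z$ at that time, and the solution extends.

We may assume $C_1\ge1$ and $\eta\le1/(4C_1)$. Choose $\Phi$ with $C_1\|\bar\tau-\Phi\|_Z\le\eta/4$. As long as $\E,\Theta\le\eta$, Lemma \ref{nonlin} gives
\[
\E\le2C_1\delta_0,\qquad\Theta\le\eta/4+C_1\varepsilon+2C_1C_\Phi\delta_0 .
\]
Since $\T\bar\tau=0$, we have $\delta_0\lesssim\varepsilon$. So both right-hand sides are below $\eta/2$ for small $\varepsilon$. By continuity the solution is global, and (ii) holds.

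\step{Second}
Assume (ii). For $\zeta>0$ and divergence free $v\in H^1$, set
\[
W_\zeta(v)=\zeta^2\|v\|^2+\zeta\|\nabla v\|^2+W(v),\qquad\lambda_\zeta=\inf_{v\ne0}W_\zeta(v)/\|\nabla v\|^2 .
\]
The function $\lambda_\zeta-\zeta$ is finite and concave in $\zeta^2$, so $\lambda_\zeta$ is continuous. It is positive for large $\zeta$. We shall find $c>0$ such that $\lambda_\zeta>0$ implies $\lambda_\zeta\ge c$. Then $\lambda_\zeta\ge c$ for all $\zeta>0$, and letting $\zeta\to0$ with $v$ fixed gives (i).

Choose $\phi\in C_c^\infty$ equal to $1$ where the operator norm of $\Ab$ is at least $1/2$. Then
\begin{equation}\label{gard}
\tfrac12\|\nabla v\|^2\le W_\zeta(v)+C\|\phi\nabla v\|^2 .
\end{equation}
Suppose $\lambda_\zeta>0$. For $H\in L^2$, the Lax--Milgram theorem gives a unique divergence free $V\in H^1$ with
\begin{equation}\label{V}
\big(\zeta^2-(1+\zeta)\Delta\big)V=\PP\dv(\Ab\nabla V+\phi H).
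\end{equation}
The operator $G_\zeta H=-\phi\nabla V$ is self-adjoint and nonnegative on $L^2$, and its norm is $\sup_v\|\phi\nabla v\|^2/W_\zeta(v)$.

Now let $H\in X\cap L^2$ be real. For small $s>0$ we solve \eqref{OB} with
\[
u_0=0,\qquad\tau_0=\bar\tau+2sD\big(\Delta^{-1}\PP\dv(\phi H)\big),
\]
so that $\T\tau_0=s\T(\phi H)$. By \eqref{uw}, $(u,w)/s$ solves \eqref{frozen} with data $(0,\T(\phi H))$. By (ii), its sources, multiplied by $e^{-\zeta t}$, tend to $0$ in $L^1(0,\infty;B^{n-1})$ as $s\to0$. By \eqref{main1}, $s^{-1}\int_0^\infty e^{-\zeta t}u\,dt$ is bounded in $B^{n-1}\cap B^{n+1}$. A weak limit $V$ solves \eqref{V} and satisfies $\|\nabla V\|_X\le C\|H\|_X$, with $C$ independent of $\zeta$. By \eqref{boot} and \eqref{V} it lies in $H^1$, so it is the solution above. Therefore
\[
\|G_\zeta H\|_{X\cap L^2}\le C_*\|H\|_X,
\]
with $C_*$ independent of $\zeta$.

We pass to $L^2$ by an argument of Lax \cite{Lax}. The spectral theorem gives $\|G_\zeta H\|\le\|G_\zeta^lH\|^{1/l}\|H\|^{1-1/l}$. Letting $l\to\infty$ yields $\|G_\zeta H\|\le C_*\|H\|$. Hence $\|\phi\nabla v\|^2\le C_*W_\zeta(v)$, and \eqref{gard} gives $\lambda_\zeta\ge c$.
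\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first solve a regularized problem and then pass to the limit.

\step{First}
Let $0<\mu\le1$, and mollify the data with a radial kernel. Then $E(0)\lesssim\varepsilon$, uniformly in the mollification. By the standard local theory for $\mu>0$, there is an $H^\infty$ solution which persists while its $H^3$ norm is bounded, and which depends smoothly on the data and on $\mu$.

For $\ell>0$ and $R\in SO(3)$, the pair $(R^\top u,R^\top\tau R)(\ell t,\ell Rx)$ solves \eqref{OB} with viscosity $\mu/\ell$. Its data are $C^{17}$ in $(\ell,R)$ with values in $H^\infty$. Differentiating at $(1,I)$ shows that $U^\alpha\in C^1_TH^\infty$ for $|\alpha|\le17$. So Section 4 applies.

Fix $\delta$ so small that the exponent $C\delta$ in Lemma \ref{two} is at most $1/40$. While \eqref{ba} holds, that lemma gives $E\lesssim\varepsilon\jt^{1/40}$ and
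\[
E_{12}^2\lesssim\varepsilon^2+\varepsilon^3\int_0^\infty\langle s\rangle^{-5/4}ds\lesssim\varepsilon^2 .
\]
For small $\varepsilon_0$ this improves \eqref{ba}. Hence the solution is global, and by \eqref{d3} it satisfies the bounds of the theorem.

\step{Second}
Let $U$ be such a solution, and let $U'\in L^\infty_TH^3$ be any solution with viscosity $\mu'\in[0,1]$. The difference $(v,\sigma)=U'-U$ solves \eqref{linsys} with
\[
f=(\mu'-\mu)\Delta u'-v\cdot\nabla u',\qquad g=v\cdot\nabla(\chi\tau-\tau')-Q(\sigma,\nabla u').
\]
Lemma \ref{energy} and Gronwall's inequality give
\begin{equation}\label{stab}
\|U'-U\|_{L^\infty_TL^2}\le C\big(T,\|U'\|_{L^\infty_TH^3}\big)\big(\|U'(0)-U(0)\|+|\mu'-\mu|\big).
\end{equation}

Given $\mu\in[0,1]$, take viscosities in $(0,1]$ tending to $\mu$, and remove the mollification. By \eqref{stab}, the corresponding solutions form a Cauchy sequence in $L^\infty_TL^2$ for every $T$. Their limit is a global classical solution with the stated bounds. Estimate \eqref{stab} also shows that every solution in $L^\infty_TH^3$ with the same data equals this limit, and that $\|u^\mu-u^0\|_{L^\infty_TL^2}\le C_T\mu$.

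By interpolation, $u^\mu\to u^0$ in $W^{1,\infty}$ uniformly on $[0,T]$. For $t\ge T$ both velocities are $O(1/T)$ in $W^{1,\infty}$. So the convergence is uniform on $[0,\infty)$.
\end{proof}

\end{document}
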